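\documentclass[11pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lam}{\lambda}
\newcommand{\m}{\mathsf{m}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\z}[1]{\ZZ_{\!/#1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Lehmer's Problem modulo a prime]
  {Lehmer's Problem for Polynomials\\ that are Sparse Modulo a Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
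  We settle Lehmer's Problem for irreducible integer polynomials whose
  reduction modulo some prime has a bounded number $k$ of terms: a
  positive logarithmic Mahler measure is at least $ck^{-10}$, with $c$
  independent of the degree and of the prime. The same holds when the
  reduction only shares a large factor with a sparse polynomial of
  comparable degree, and $k$ may be replaced by the additive dimension
  of the set of exponents. For polynomials congruent to an arbitrary
  product of cyclotomic polynomials we lower the exponent in
  Dobrowolski's bound from $3$ to $1+o(1)$. Both results apply to
  Lind's Mahler measure over disconnected compact groups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A polynomial $f(x)=a\prod_{i=1}^d(x-\alpha_i)$ with integer
coefficients has \textit{logarithmic Mahler measure}
\begin{displaymath}
   \m(f)=\log|a|+\sum_{i=1}^d\log\max\{1,|\alpha_i|\}.
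\end{displaymath}
Lehmer's Problem \cite{Lehmer} is to decide whether the positive values
of $\m(f)$ are bounded away from zero. It suffices to treat irreducible
$f$. The problem is open, and up to the constant the best general
estimate is still that of Dobrowolski \cite{Dob79},
\begin{equation}\label{eqn:dobrowolski}
   \m(f)\ge c\,\Bigl(\frac{\log\log d}{\log d}\Bigr)^3
   \qquad\text{if $\m(f)>0$ and $d\ge3$}.
\end{equation}
See \cite{Smyth} for a survey.

Lind \cite{Lind} extended the problem to all compact abelian groups. He
showed that connected groups give nothing beyond the circle $\TT$, and
asked what happens for $\TT\oplus\z{2}$, where $\z{n}=\ZZ/n\ZZ$. An
integral combination of characters of this group amounts to a pair of
polynomials that are congruent modulo $2$. So one is led to ask what the
reduction $\bar f\in\FF_p[x]$ can say about $\m(f)$.

Uniform bounds are known for several particular reductions. Borwein,
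Dobrowolski, and Mossinghoff \cite{BDM} treated
$1+x+\dots+x^d$, and so solved Lehmer's Problem for polynomials with odd
coefficients and no cyclotomic factor. Silverman \cite{Silverman} needed
only that the reduction be divisible by $1+x+\dots+x^{n-1}$ with
$n\ge\epsilon d$. Jha and Thangadurai \cite{JT} recently handled
irreducible reciprocal polynomials whose inner coefficients have period
one or two modulo an integer, with bounds depending on the modulus.
Samuels \cite{Samuels} allows a general comparison polynomial, on which
his bound then depends. There are also bounds in terms of the number $k$
of terms of $f$ itself \cite{DLS}, \cite{Dob06}; for irreducible $f$
these have size $k^{-O(k)}$.

In each of these uniform results some part of $\bar f$ has a multiple
whose exponents are simple in the following sense.

\begin{definition}\label{def:dimension}
   The \textit{support} of a nonzero polynomial $g$ is the set of
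   exponents that occur in it. The \textit{dimension} $\dim g$ is the
   least $k\ge1$ for which there are real numbers $a_1,\dots,a_k$ such
   that every element of the support has the form
   $\epsilon_1a_1+\dots+\epsilon_ka_k$ with $\epsilon_i\in\{0,\pm1\}$.
\end{definition}

The dimension is at most the number of terms, and it can be
logarithmic in that number. Binary expansion gives
$\dim g\le1+\log_2\deg g$ for nonconstant $g$.

Our main result, Theorem \ref{thm:main}, shows that this simplicity
alone suffices. Let $f$ be irreducible of degree $d$ with $\m(f)>0$.
Suppose that, for some prime $p$, the reduction $\bar f$ shares a factor
of degree at least $d/A$ with a polynomial of degree at most $Ad$ and
dimension at most $k$. Then
\begin{displaymath}
   \m(f)\ge c\,(Ak)^{-10}
\end{displaymath}
for an absolute, effective $c>0$. In particular this covers all $f$ with
at most $k$ coefficients not divisible by $p$, and all $f$ whose
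coefficients are piecewise periodic modulo $p$ with bounded period and
boundedly many pieces.

A general product of cyclotomic polynomials is not covered by a fixed
choice of $A$ and $k$. For polynomials congruent to such a product,
Theorem \ref{thm:cyclotomic} replaces \eqref{eqn:dobrowolski} by
$\m(f)\ge c/(\log d\,\log\log d)$. We return to Lind's groups in Section
\ref{sec:mixed}. We do not solve Lehmer's Problem in general, nor improve
\eqref{eqn:dobrowolski} for all $f$.

The arguments in \cite{BDM} and \cite{Silverman} use explicit auxiliary
polynomials whose zeros are roots of unity, and which therefore cannot be
divisible by $f$. Our auxiliary polynomial comes from the pigeonhole
principle and may well be divisible by $f$. In that case, however, it is
a multiple of $f$ over $\ZZ$ of small dimension, and from such a multiple
we obtain a version of Dobrowolski's argument in which $d$ does not
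appear.

\section{Preliminaries}\label{sec:preliminaries}

All constants implied by $\ll$ and $\gg$ are absolute and effective. We
write $\|F\|$ for the sum of the absolute values of the coefficients of
$F$. If $f$ is monic with roots $\alpha_1,\dots,\alpha_d$, put
$\Res(f,F)=\prod_iF(\alpha_i)$. Estimating each factor gives
\begin{equation}\label{eqn:liouville}
   \log|\Res(f,F)|\le d\log\|F\|+(\deg F)\,\m(f).
\end{equation}

\begin{lemma}\label{lem:resultant}
   Let $f,G\in\ZZ[x]$ with $f$ monic, and suppose that their reductions
   modulo $p$ have greatest common divisor of degree $r$. Let $v$ be a
   valuation of $\overline{\QQ}$ with $v(p)=1$. Then
   \begin{displaymath}
      \sum_{i=1}^d\min\{1,v(G(\alpha_i))\}\ge r.
   \end{displaymath}
   In particular $p^r$ divides $\Res(f,G)$.
\end{lemma}

\begin{proof}
   Let $M$ be the matrix of multiplication by $G$ on $\ZZ[x]/(f)$. Its
   kernel modulo $p$ has dimension $r$, so there is a
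   $U\in\mathrm{GL}_d(\ZZ)$ for which $r$ columns of $MU$ are divisible
   by $p$. If $y$ is an indeterminate, the same columns of $(M+pyI)U$
   are divisible by $p$. Hence $p^r$ divides every coefficient of
   \begin{displaymath}
      \det(M+pyI)=\prod_{i=1}^d\bigl(G(\alpha_i)+py\bigr).
   \end{displaymath}
   By Gauss's Lemma, the least valuation of a coefficient of this product
   is the sum in the statement.
\end{proof}

For positive integers $k$ and $H$, call a nonempty set $S\subset\ZZ$ a
\textit{$(k,H)$-set} if there is an $\mathbf{a}\in\RR^k$ such that
\begin{displaymath}
   S\subset\{\,\mathbf{e}\cdot\mathbf{a}:\mathbf{e}\in\ZZ^k,\
   |e_i|\le H\text{ for all $i$}\,\}.
\end{displaymath}
Let $jS$ be the set of sums of $j$ elements of $S$, with $0S=\{0\}$. For
$j\ge1$ it is a $(k,jH)$-set, and so
\begin{equation}\label{eqn:size}
   |jS|\le(3jH)^k.
\end{equation}
As usual, polynomial growth produces a scale at which growth is slow.

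\begin{lemma}\label{lem:growth}
   Let $S$ be a $(k,H)$-set, let $T$ be a positive integer, and let
   $0<\theta<1$. Then there is an integer $j\ge T$ with
   \begin{displaymath}
      j\ll\frac{Tk}{\theta}\log\frac{2kHT}{\theta}
      \qquad\text{and}\qquad |(j-T)S|\ge(1-\theta)\,|jS|.
   \end{displaymath}
\end{lemma}

\begin{proof}
   Suppose that the second inequality fails for $j=T,2T,\dots,JT$. Then
   $e^{\theta J}\le(1-\theta)^{-J}<|JTS|\le(3JTH)^k$. Thus
   $J<(k/\theta)\log(3JTH)$, which forces
   $J\ll(k/\theta)\log(2kHT/\theta)$.
\end{proof}

We need a form of Siegel's Lemma that depends on the rank of a system and
not on the number of its equations, as in \cite{BV}. For a nonzero vector
$\mathbf{w}$ of algebraic integers, let $\eta(\mathbf{w})$ be the mean,
over the Galois conjugates of $\mathbf{w}$, of the logarithm of the
Euclidean norm.

\begin{lemma}\label{lem:siegel}
   Let $V\subset\QQ^N$ be the space of rational solutions of a system of
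   equations $\mathbf{w}\cdot\mathbf{c}=0$, where the $\mathbf{w}$ are
   nonzero vectors of algebraic integers with $\eta(\mathbf{w})\le\eta$.
   If $V$ has dimension $s\ge1$, then it contains a nonzero integer
   vector $\mathbf{c}$ with
   \begin{displaymath}
      \log\sum_{n}|c_n|\le\log N+\frac{N-s}{s}\,\eta.
   \end{displaymath}
\end{lemma}

\begin{proof}
   The span of the vectors $\mathbf{w}$ and their conjugates is stable
   under the Galois group, so it equals
   $V^\perp\otimes\overline{\QQ}$. Choose a basis of $N-s$ of these
   vectors. Its exterior product is $\beta\,\mathbf{u}$, where
   $\mathbf{u}$ is a primitive integer vector and $\beta$ is a nonzero
   algebraic integer. The Euclidean norm $\Delta$ of $\mathbf{u}$ is the
   covolume of $V^\perp\cap\ZZ^N$, and hence also of $V\cap\ZZ^N$. Apply
   Hadamard's inequality to each conjugate of the basis and average the
   logarithms. Since the norm of $\beta$ is a nonzero integer, we get
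   $\log\Delta\le(N-s)\eta$. By Minkowski's theorem $V\cap\ZZ^N$ contains
   a nonzero vector of Euclidean norm at most $\sqrt{s}\,\Delta^{1/s}$.
   For this vector $\sum_n|c_n|\le N\Delta^{1/s}$.
\end{proof}

Dobrowolski's method compares a root $\alpha$ of $f$ with its powers
$\alpha^q$, and discards the primes $q$ for which the degree drops. The
number of these primes can grow with $d$, so we cannot discard them. The
next lemma repairs them with a root of unity. Its first step is the
familiar analysis of degree drop found in \cite{Rausch}.

\begin{lemma}\label{lem:frobenius}
   Let $f\ne x$ be monic and irreducible of degree $d$. Let $q$ be an odd
   prime such that $f$ is not a polynomial in $x^q$. Then there is a monic
   irreducible $f_q\in\ZZ[x]$ of degree $d$ with
   \begin{displaymath}
      f_q\equiv f\pmod q\qquad\text{and}\qquad\m(f_q)=q\,\m(f).
   \end{displaymath}
\end{lemma}

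\begin{proof}
   Recall that a binomial $x^q-b$ over a field is either irreducible or
   has a root in that field. Let $f(\alpha)=0$, and put
   $K=\QQ(\alpha^q)$. If $x^q-\alpha^q$ were irreducible over $K$, then
   $f$ would be a polynomial in $x^q$. Hence $\alpha=\zeta\beta$ with
   $\beta\in K$ and $\zeta^q=1$. If $\zeta\in K$, then $\gamma=\alpha^q$
   generates $\QQ(\alpha)$.

   Suppose instead that $\zeta\notin K$, so that $K$ contains no primitive
   $q$th root of unity. We claim that $\gamma=\zeta\alpha^q$ generates
   $\QQ(\alpha)$. Put $b=\alpha^{q^2}=\gamma^q$ and $K'=\QQ(b)$. If
   $x^q-b$ were irreducible over $K'$, then, as $q$ is odd,
   \begin{displaymath}
      b=N_{K/K'}(\alpha^q)=N_{K/K'}(\beta)^q,
   \end{displaymath}
   contradicting that irreducibility. So $x^q-b$ has a root in $K'$. Its
   only root in $K$ is $\alpha^q$, and therefore $K'=K$. It follows that
   $\QQ(\gamma)$ contains $K$, then $\zeta$, and then $\alpha$. Since
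   $\zeta=\alpha/\beta\in\QQ(\alpha)$, the claim is proved.

   In either case let $f_q$ be the minimal polynomial of $\gamma$. Its
   roots are $\zeta_i\alpha_i^q$ for $1\le i\le d$, where $\zeta_i^q=1$.
   Thus $\m(f_q)=q\,\m(f)$. Modulo a prime ideal above $q$ every $\zeta_i$
   is $1$, so $f_q\equiv\prod_i(x-\alpha_i^q)\equiv f\pmod q$.
\end{proof}

\section{Sparse multiples}\label{sec:multiples}

In this section we assume that $f$ has a multiple of small dimension over
$\ZZ$. Nothing is assumed about the size of its coefficients.

We first construct a multiple of a high power of $f$ whose coefficients
are small. Imposing the vanishing of ordinary derivatives would cost about
$\log d$ for each derivative. We impose instead the stronger condition that
partial derivatives vanish in suitable coordinates on the support. These
coordinates have size independent of $d$, and the given multiple shows
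that the conditions have small rank. Auxiliary polynomials in several
variables are central to the work of Amoroso and David \cite{AD} on the
higher-dimensional Lehmer Problem.

\begin{lemma}\label{lem:auxiliary}
   Let $f\ne x$ be monic and irreducible of degree $d$. Suppose that $f$
   divides a nonzero $F_0\in\ZZ[x]$ whose support $S$ is a $(k,H)$-set
   contained in $[0,Bd]$. Put $L=\log(2kH)$. Then there are positive
   integers $T\gg kL$ and $j\ll(kL)^3$, and a nonzero $F\in\ZZ[x]$
   divisible by $f^T$, such that
   \begin{displaymath}
      \deg F\le jBd\qquad\text{and}\qquad
      \log\|F\|\le\frac T2+jB\,\m(f).
   \end{displaymath}
\end{lemma}

\begin{proof}
   Put $T=\lceil CkL\rceil$, where $C\ge3$ is a constant. Let $j$ be given
   by Lemma \ref{lem:growth} with $\theta=1/T$, and put
   \begin{displaymath}
      E=2k\log(3kjH).
   \end{displaymath}
   Then $E\ll k(L+\log C)$, with an implied constant independent of $C$.
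   We may therefore fix an absolute $C$ for which $6E\le T$. With this
   choice $j\ll T^2kL\ll(kL)^3$.

   Let $\mathbf{a}\in\RR^k$ exhibit $S$ as a $(k,H)$-set. Let
   $W\subset\RR^k$ be the subspace orthogonal to all
   $\mathbf{e}\in\ZZ^k$ that satisfy $\mathbf{e}\cdot\mathbf{a}=0$ and
   $\max_i|e_i|\le2jH$. Then $\mathbf{a}\in W$. By Cramer's rule $W$ has a
   basis $\mathbf{u}_1,\dots,\mathbf{u}_r$ of integer vectors with entries
   at most $(2kjH)^k$ in absolute value. For
   $n=\mathbf{e}\cdot\mathbf{a}$ with $\mathbf{e}\in\ZZ^k$ and
   $\max_i|e_i|\le jH$, define
   \begin{displaymath}
      \phi_l(n)=\mathbf{e}\cdot\mathbf{u}_l\qquad(1\le l\le r).
   \end{displaymath}
   The choice of $W$ makes these integers independent of $\mathbf{e}$.
   They have three properties.
   \begin{enumerate}
      \item We have $|\phi_l(n)|\le(2kjH)^{k+1}\le e^E$.
      \item The function $n\mapsto n$ is a real linear combination of the
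      $\phi_l$.
      \item If $n_1,\dots,n_t\in S$ and $t\le j$, then
      $\phi_l(n_1+\dots+n_t)=\phi_l(n_1)+\dots+\phi_l(n_t)$.
   \end{enumerate}

   Fix a root $\alpha$ of $f$. For a polynomial $U=\sum_nc_nx^n$ supported
   in $tS$, where $t\le j$, define a function of $r$ complex variables by
   \begin{displaymath}
      \widetilde U(\mathbf{z})=\sum_nc_n\alpha^n
      \exp\bigl(z_1\phi_1(n)+\dots+z_r\phi_r(n)\bigr).
   \end{displaymath}
   Let $V$ be the space of those $U\in\QQ[x]$ supported in $jS$ for which
   $\widetilde U$ vanishes to order at least $T$ at $\mathbf{z}=0$. It is
   defined by the equations
   \begin{equation}\label{eqn:jets}
      \sum_{n\in jS}c_n\,\psi(n)\,\alpha^n=0,
   \end{equation}
   where $\psi$ runs over the monomials of degree less than $T$ in
   $\phi_1,\dots,\phi_r$. By property (2), every $U\in V$ satisfies
   $\sum_nc_nn^t\alpha^n=0$ for $0\le t<T$. As $\alpha\ne0$, every such
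   $U$ is divisible by $f^T$.

   Put $N=|jS|$ and $s=\dim_{\QQ}V$. For $n\in(j-T)S$ the polynomial
   $U=x^nF_0^T$ is supported in $jS$. By property (3), $\widetilde U$ is
   the product of $\widetilde F_0^{\,T}$ and an entire function. Since
   $\widetilde F_0(0)=F_0(\alpha)=0$, we have $U\in V$. These polynomials
   are linearly independent, so
   \begin{displaymath}
      s\ge|(j-T)S|\ge\Bigl(1-\frac1T\Bigr)N,
      \qquad\text{and hence}\qquad\frac{N-s}{s}\le\frac1{T-1}.
   \end{displaymath}

   Now $\log N\le E$ by \eqref{eqn:size}, and $jS\subset[0,jBd]$. The mean
   of $\log\max\{1,|\alpha_i|\}$ over the roots of $f$ is $\m(f)/d$. So by
   property (1) each nonzero coefficient vector
   $\mathbf{w}=(\psi(n)\alpha^n)_n$ in \eqref{eqn:jets} has
   \begin{displaymath}
      \eta(\mathbf{w})\le\tfrac12\log N+(T-1)E+jB\,\m(f)
      \le TE+jB\,\m(f).
   \end{displaymath}
   Lemma \ref{lem:siegel} gives a nonzero $F\in V\cap\ZZ[x]$ with
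   \begin{displaymath}
      \log\|F\|\le E+\frac{TE+jB\,\m(f)}{T-1}\le3E+jB\,\m(f).
   \end{displaymath}
   Since $3E\le T/2$, this completes the proof.
\end{proof}

\begin{theorem}\label{thm:multiples}
   Let $f$ be monic and irreducible of degree $d$ with $\m(f)>0$. Suppose
   that $f$ divides a nonzero $F_0\in\ZZ[x]$ whose support is a
   $(k,H)$-set contained in $[0,Bd]$. Then
   \begin{displaymath}
      \m(f)\gg\frac1{B^2k^5\log^5(2kH)}.
   \end{displaymath}
\end{theorem}

\begin{proof}
   Write $f(x)=f^*(x^w)$ with $w$ as large as possible. Then $f^*$ is
   irreducible of degree $d/w$, and $\m(f^*)=\m(f)$. Decompose
   \begin{displaymath}
      F_0(x)=\sum_{i=0}^{w-1}x^iU_i(x^w).
   \end{displaymath}
   If $f(\alpha)=0$, then $1,\alpha,\dots,\alpha^{w-1}$ are linearly
   independent over $\QQ(\alpha^w)$, so $f^*$ divides each $U_i$. Take a
   nonzero $U_i$ and divide it by the largest possible power of $x$. The
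   result is still divisible by $f^*$. Its exponents have the form
   $(n-n_0)/w$ with $n$ and $n_0$ in the support of $F_0$, so they form a
   $(k,2H)$-set in $[0,Bd/w]$. At the cost of doubling $H$ we may thus
   assume that $w=1$.

   Let $T$, $j$, and $F$ be given by Lemma \ref{lem:auxiliary}, and for
   each odd prime $q$ let $f_q$ be given by Lemma \ref{lem:frobenius}. The
   $f_q$ are distinct, because their measures are distinct. They are
   irreducible of degree $d$, so at most $jB$ of them divide $F$. Hence one
   of the first $\lfloor jB\rfloor+1$ odd primes $q$ has
   $\Res(f_q,F)\ne0$. Since $B\ge1$, Chebyshev's estimate gives
   $q/\log q\ll jB$.

   The congruence $f_q\equiv f\pmod q$ shows that $q^d$ divides
   $\Res(f_q,f)$. As $F/f^T\in\ZZ[x]$, it follows that $q^{Td}$ divides
   $\Res(f_q,F)$. Applying \eqref{eqn:liouville} to $f_q$ and dividing by
   $d$, we obtain
   \begin{displaymath}
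      T\log q\le\log\|F\|+jB\,q\,\m(f)\le\frac T2+2qjB\,\m(f).
   \end{displaymath}
   Since $\log q>1$, we conclude that
   \begin{displaymath}
      \m(f)\ge\frac{T\log q}{4qjB}\gg\frac{T}{(jB)^2}
      \gg\frac1{B^2k^5\log^5(2kH)}.\qedhere
   \end{displaymath}
\end{proof}

\section{Sparse reductions}\label{sec:reductions}

We next lift a sparse relation from $\FF_p$ to $\ZZ$. For a fixed prime,
the idea that a point of small height satisfies no unexpected congruence is
familiar from $p$-adic equidistribution \cite{CL}. The following lemma is
an effective statement of this kind that is uniform in $p$.

\begin{lemma}\label{lem:lifting}
   Let $f$ be monic and irreducible of degree $d$, let $p$ be prime, and
   let $A\ge1$. Suppose that a nonzero $g\in\FF_p[x]$ satisfies
   \begin{equation}\label{eqn:hypothesis}
      \dim g\le k,\qquad\deg g\le Ad,\qquad\deg\gcd(\bar f,g)\ge d/A.
   \end{equation}
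   Put $L=\log(2Ak)$. Then at least one of the following holds.
   \begin{enumerate}
      \item We have $\m(f)\gg(\log p)/(A^3kL)$.
      \item For some $j\ll(AkL)^2$, the polynomial $f$ divides a nonzero
      integer polynomial whose support is a $(k,j)$-set contained in
      $[0,jAd]$.
   \end{enumerate}
\end{lemma}

\begin{proof}
   We may assume that $g$ is monic. Let $S$ be its support, and lift $g$ to
   a monic $G\in\ZZ[x]$ with the same support. Put $\theta=1/(4A)$ and
   $T=\lceil CAkL\rceil$, where $C\ge3$, and let $j$ be given by Lemma
   \ref{lem:growth} with $H=1$. By \eqref{eqn:size} we have
   $\log|jS|\ll k(L+\log C)$, while $\theta T\ge CkL/4$. So we may fix an
   absolute $C$ for which
   \begin{displaymath}
      |jS|\le2^{\theta T}\le p^{\theta T}.
   \end{displaymath}
   With this choice $j\ll TAkL\ll(AkL)^2$.

   Let $\Lambda_t$ be the group of integer polynomials supported in $tS$,
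   and consider the subgroup
   \begin{displaymath}
      \Gamma=p^T\Lambda_j+G^T\Lambda_{j-T}\subset\Lambda_j.
   \end{displaymath}
   Multiplication by the monic polynomial $G^T$ is injective on
   $(\ZZ/p^T\ZZ)[x]$. Hence the index of $\Gamma$ in $\Lambda_j$ is
   \begin{displaymath}
      p^{T(|jS|-|(j-T)S|)}\le p^{\theta T|jS|}.
   \end{displaymath}
   More than this many elements of $\Lambda_j$ have all their coefficients
   in $[0,p^{\theta T}]$. Subtracting two that lie in the same coset gives
   a nonzero $F\in\Gamma$ with
   \begin{displaymath}
      \|F\|\le|jS|\,p^{\theta T}\le p^{T/(2A)}.
   \end{displaymath}
   If $f$ divides $F$, then (2) holds.

   Otherwise $\Res(f,F)$ is a nonzero integer. Let $v$ be a valuation with
   $v(p)=1$. Since $F\in\Gamma$, each root $\alpha_i$ of $f$ satisfies
   \begin{displaymath}
      v(F(\alpha_i))\ge T\min\{1,v(G(\alpha_i))\}.
   \end{displaymath}
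   Lemma \ref{lem:resultant} then shows that $v(\Res(f,F))\ge Td/A$. By
   \eqref{eqn:liouville},
   \begin{displaymath}
      \frac{Td}{A}\log p\le\frac{Td}{2A}\log p+jAd\,\m(f).
   \end{displaymath}
   Thus $\m(f)\ge(T\log p)/(2A^2j)$, which gives (1).
\end{proof}

\begin{theorem}\label{thm:main}
   Let $f\in\ZZ[x]$ be irreducible of degree $d$ with $\m(f)>0$, and let
   $A\ge1$. Suppose that for some prime $p$ there is a nonzero
   $g\in\FF_p[x]$ satisfying \eqref{eqn:hypothesis}. Then
   \begin{displaymath}
      \m(f)\gg\frac1{A^6k^9\log^9(2Ak)}\gg\frac1{(Ak)^{10}}.
   \end{displaymath}
\end{theorem}

\begin{proof}
   If the leading coefficient of $f$ is not $\pm1$, then $\m(f)\ge\log2$.
   So we may assume that $f$ is monic and apply Lemma \ref{lem:lifting}.
   Its first alternative is stronger than what we need. In the second,
   apply Theorem \ref{thm:multiples} with $H=j$ and $B=jA$. Here
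   $B\ll A^3k^2L^2$ and $\log(2kH)\ll L$, so that
   $\m(f)\gg A^{-6}k^{-9}L^{-9}$.
\end{proof}

\begin{corollary}\label{cor:terms}
   Let $f\in\ZZ[x]$ be irreducible with $\m(f)>0$. If some integer $n\ge2$
   divides all but at most $k$ coefficients of $f$, where $k\ge1$, then
   $\m(f)\gg k^{-10}$.
\end{corollary}

\begin{proof}
   We may assume that $f$ is monic. Take a prime $p$ dividing $n$, and
   apply Theorem \ref{thm:main} with $g=\bar f$ and $A=1$.
\end{proof}

Because the theorem involves the dimension and not the number of terms,
long periods cost very little in the next result.

\begin{corollary}\label{cor:periodic}
   Let $f=\sum_{n=0}^dc_nx^n$ be irreducible with $\m(f)>0$. Suppose that
   $c_0,\dots,c_d$ can be cut into $r$ blocks of consecutive terms, each of
   which satisfies the same nontrivial linear recurrence of order at most
   $t$ modulo a prime $p$, where $t\ge1$. Then
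   \begin{displaymath}
      \m(f)\gg(r+\log t)^{-10}.
   \end{displaymath}
   In particular this holds if each block has period $t$ modulo a fixed
   integer greater than $1$.
\end{corollary}

\begin{proof}
   Again assume that $f$ is monic. If $t>d$, take $g=\bar f$, which has
   dimension at most $1+\log_2t$. Now let $t\le d$. Write the recurrence as
   $\sum_{i=0}^tu_ic_{n-i}=0$ in $\FF_p$, valid whenever $n-t$ and $n$ lie
   in one block. Put $g=(\sum_iu_ix^i)\bar f$. Then $g$ is nonzero and has
   degree at most $2d$. Its support lies in the union of the intervals
   $[b,b+t)$, where $b$ is either $d+1$ or the first index of a block. Using
   these numbers $b$ and the powers of $2$ below $t$, we see that
   $\dim g\le r+2+\log_2t$. In both cases Theorem \ref{thm:main} applies with
   $A=2$.
\end{proof}

\begin{example}\label{exam:earlier}
   The congruence in \cite{BDM} is the case $r=t=1$ of Corollary
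   \ref{cor:periodic}. The families in \cite{JT} have $r\le3$ and $t\le2$,
   so their measures have one positive lower bound valid for all moduli and
   residues. Silverman's condition \cite{Silverman} is the case $g=x^n-1$
   and $k=1$ of Theorem \ref{thm:main}. Note, though, that these papers give
   explicit constants, and that \cite{BDM} and \cite{Silverman} also allow
   reducible $f$ without cyclotomic factors.
\end{example}

\begin{remark}\label{rem:limits}
   Removing the dependence on either parameter from Theorem \ref{thm:main}
   would solve Lehmer's Problem. Indeed, every monic $f$ satisfies
   \eqref{eqn:hypothesis} with $g=\bar f$, $A=1$, and $k\le1+\log_2d$. If
   $f(0)=\pm1$, it also satisfies \eqref{eqn:hypothesis} with $k=1$ and some
   $A$, since $\bar f$ divides $x^n-1$ for some $n$. We have not tried to
   optimize the exponents.
\end{remark}

\section{Cyclotomic reductions}\label{sec:cyclotomic}

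We now compare $\bar f$ with an arbitrary product of cyclotomic
polynomials. We use the discriminant of a product of many polynomials $f_q$,
in the spirit of the proof of \eqref{eqn:dobrowolski} by Cantor and Straus
\cite{CS}. In that proof the arithmetic gain comes from the $N$ resultants
$\Res(f,f_q)$. Here the roots of the reduction are permuted by most power
maps, and so we gain from the roughly $N^2$ resultants $\Res(f_q,f_{q'})$.

\begin{theorem}\label{thm:cyclotomic}
   Let $f$ be monic and irreducible of degree $d$ with $\m(f)>0$, let $p$ be
   prime, and let $A\ge1$. Suppose that $Q$ is a product of cyclotomic
   polynomials such that $\deg Q\le Ad$ and, modulo $p$,
   $\deg\gcd(\bar f,\bar Q)\ge d/A$. Then, with $D=\log(2Ad)$,
   \begin{displaymath}
      \m(f)\gg\frac{\log p}{A^6D\log(2AD)}.
   \end{displaymath}
   In particular, if $f\equiv Q\pmod p$ and $d\ge3$, then
   \begin{displaymath}
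      \m(f)\gg\frac{\log p}{\log d\,\log\log d}.
   \end{displaymath}
\end{theorem}

\begin{proof}
   Put $N=\lceil CA^3D\rceil$, with an absolute constant $C$ so large that
   \begin{equation}\label{eqn:choice}
      N\ge8A^3,\qquad N\ge2\log_2(2Ad),\qquad
      \frac{\log(Nd)}{N}\le\frac{\log2}{16A^3}.
   \end{equation}
   Let $f(\alpha)=0$. By \cite{Dob79}, there are at most $\log_2d$ primes $q$
   for which $\alpha^q$ has degree less than $d$. Let $\mathcal{P}$ consist
   of the first $N$ other primes. Its largest element $X$ satisfies
   $X\ll N\log N$. For $q\in\mathcal{P}$ put $f_q=\prod_i(x-\alpha_i^q)$, and
   put $f_1=f$. These polynomials are irreducible, and they are distinct
   because $\m(f_q)=q\,\m(f)$.

   Let $\Omega$ be the set of pairs $(\omega,i)$, where
   $\omega\in\overline{\FF}_p$ and $i\ge1$ is at most the multiplicity of
   $\omega$ as a root of $\bar Q$. Let $\Omega_q\subset\Omega$ consist of the
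   pairs for which $i$ is also at most the multiplicity of $\omega$ in
   $\bar f_q$. Then
   \begin{displaymath}
      |\Omega|\le Ad,\qquad|\Omega_q|\le d,\qquad|\Omega_1|\ge d/A.
   \end{displaymath}
   If $p\nmid e$, then
   $\Phi_{ep^s}\equiv\Phi_e^{\varphi(p^s)}\pmod p$. So the multiplicity of
   $\omega$ in $\bar Q$ depends only on its order $e$. If this multiplicity
   is positive then $\varphi(e)\le Ad$, and hence $e$ has at most
   $\log_2(2Ad)\le N/2$ prime divisors. The map
   $(\omega,i)\mapsto(\omega^q,i)$ sends the pairs in $\Omega_1$ whose order
   is prime to $q$ injectively into $\Omega_q$. Therefore
   \begin{displaymath}
      \sum_{q\in\mathcal{P}}|\Omega_q|\ge\frac N2\,|\Omega_1|\ge\frac{Nd}{2A}.
   \end{displaymath}
   Summing over ordered pairs of distinct primes in $\mathcal{P}$, the
   Cauchy--Schwarz inequality and \eqref{eqn:choice} give
   \begin{equation}\label{eqn:overlap}
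      \sum_{q\ne q'}|\Omega_q\cap\Omega_{q'}|
      \ge\frac1{Ad}\Bigl(\frac{Nd}{2A}\Bigr)^2-Nd\ge\frac{N^2d}{8A^3}.
   \end{equation}

   The polynomial $P=\prod_{q\in\mathcal{P}}f_q$ is squarefree of degree $Nd$,
   and $\m(P)\le NX\m(f)$. Its discriminant is a nonzero multiple of
   $\prod_{q\ne q'}\Res(f_q,f_{q'})$. Since
   $|\Omega_q\cap\Omega_{q'}|\le\deg\gcd(\bar f_q,\bar f_{q'})$, Lemma
   \ref{lem:resultant} and \eqref{eqn:overlap} bound this discriminant from
   below. Mahler's inequality \cite{Mahler} states that
   $\log|\disc P|\le n\log n+(2n-2)\,\m(P)$ when $P$ has degree $n$. Hence
   \begin{displaymath}
      \frac{N^2d}{8A^3}\log p\le\log|\disc P|\le Nd\log(Nd)+2N^2dX\,\m(f).
   \end{displaymath}
   Dividing by $N^2d$ and using \eqref{eqn:choice}, we find that
   $\m(f)\ge(\log p)/(32A^3X)$. The theorem follows because
   $X\ll A^3D\log(2AD)$.
\end{proof}

\section{Mixed groups}\label{sec:mixed}

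Let $h$ be an integral combination of characters of a compact abelian group
$G$. Following \cite{Lind}, let $\m_G(h)$ be the integral of $\log|h|$ with
respect to normalized Haar measure, and let $\lam(G)$ be the infimum of the
positive values of $\m_G$.

Take $G=\TT\oplus\z{p}$ with $p$ prime, and put $\zeta=e^{2\pi i/p}$. After
multiplication by a character, $h$ is given by a polynomial
$h(x,y)\in\ZZ[x,y]$ of degree less than $p$ in $y$. We call its degree in $x$
the degree of $h$. The restrictions of $h$ to the components of $G$ are the
polynomials $h_l(x)=h(x,\zeta^l)$. They are congruent modulo $1-\zeta$, and
\begin{equation}\label{eqn:components}
   \m_G(h)=\frac1p\sum_{l=0}^{p-1}\m(h_l).
\end{equation}
Sparseness on one component thus controls the measure on another.

\begin{corollary}\label{cor:mixed-sparse}
   Let $G=\TT\oplus\z{p}$, and let $h$ have degree $d\ge1$ and
   $\m_G(h)>-\infty$. Suppose that $\dim h_l\le k$ for some $l$, and that
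   $h_0$ has an irreducible factor $f$ with $\m(f)>0$ and $\deg f\ge d/A$.
   Then $\m_G(h)\gg p^{-1}(Ak)^{-10}$.
\end{corollary}

\begin{proof}
   The product $h_1\cdots h_{p-1}$ is a nonzero integer polynomial, so
   \eqref{eqn:components} gives $p\,\m_G(h)\ge\m(h_0)\ge\m(f)$. If $p$ divides
   $h_0$, or if $\pm f$ is not monic, then $\m(h_0)\ge\log2$. Otherwise
   $g=\bar h_0$ is a nonzero multiple of $\bar f$, and its support lies in
   that of $h_l$. Now apply Theorem \ref{thm:main}.
\end{proof}

Lind suggested that $\lam(\TT\oplus\z{2})<\lam(\TT)$ if $\lam(\TT)>0$. His
evidence is an example of Borwein in which one of $h_0$ and $h_1$ is
cyclotomic. We do not decide this, but Theorem \ref{thm:cyclotomic} limits how
small such examples can be. Let $\lam_d(G)$ be defined like $\lam(G)$, using
only polynomials of degree at most $d$.

\begin{theorem}\label{thm:mixed}
   There is an absolute $c>0$ such that for all $d\ge3$,
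   \begin{displaymath}
      \min\Bigl\{\lam_d(\TT),\ \frac{c}{\log d\,\log\log d}\Bigr\}
      \le\lam_d(\TT\oplus\z{2})\le\lam_d(\TT).
   \end{displaymath}
\end{theorem}

\begin{proof}
   Taking $h_0=h_1$ gives the upper bound. For the lower bound let
   $\m_G(h)>0$, where $h$ has degree at most $d$. Then $h_0$ and $h_1$ are
   nonzero integer polynomials, they are congruent modulo $2$, and
   $\m_G(h)=\frac12\m(h_0h_1)$. If $h_0h_1$ has at least two irreducible
   factors of positive measure in $\ZZ[x]$, counted with multiplicity, then
   $\m_G(h)\ge\lam_d(\TT)$.

   Otherwise, after possibly exchanging $h_0$ and $h_1$, we have $h_0=fU$ with
   $f$ irreducible and $\m(U)=\m(h_1)=0$. Then $\m_G(h)=\frac12\m(f)$. We may
   assume that $f$ is monic and $f(0)=\pm1$, since otherwise, up to a change of
   sign, $\m(f)\ge\log2$. By Kronecker's theorem, $U$ and $h_1$ are products of
   cyclotomic polynomials, up to signs and powers of $x$. The identity
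   $\bar f\,\bar U=\bar h_1$ in $\FF_2[x]$ shows that the multiplicity of a root
   of $\bar f$ depends only on its order. Hence $f$ is congruent modulo $2$ to a
   product of cyclotomic polynomials, and Theorem \ref{thm:cyclotomic} applies
   with $A=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD}
F.~Amoroso and S.~David,
\textit{Le probl\`eme de Lehmer en dimension sup\'erieure},
J. Reine Angew. Math. \textbf{513} (1999), 145--179.

\bibitem{BV}
E.~Bombieri and J.~Vaaler,
\textit{On Siegel's lemma},
Invent. Math. \textbf{73} (1983), 11--32.

\bibitem{BDM}
P.~Borwein, E.~Dobrowolski, and M.~J. Mossinghoff,
\textit{Lehmer's problem for polynomials with odd coefficients},
Ann. of Math. (2) \textbf{166} (2007), 347--366.

\bibitem{CS}
D.~C. Cantor and E.~G. Straus,
\textit{On a conjecture of D.~H. Lehmer},
Acta Arith. \textbf{42} (1982), 97--100.

\bibitem{CL}
A.~Chambert-Loir,
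\textit{Mesures et \'equidistribution sur les espaces de Berkovich},
J. Reine Angew. Math. \textbf{595} (2006), 215--235.

\bibitem{Dob79}
E.~Dobrowolski,
\textit{On a question of Lehmer and the number of irreducible factors of a
polynomial}, Acta Arith. \textbf{34} (1979), 391--401.

\bibitem{Dob06}
E.~Dobrowolski,
\textit{Mahler's measure of a polynomial in terms of the number of its
monomials}, Acta Arith. \textbf{123} (2006), 201--231.

\bibitem{DLS}
E.~Dobrowolski, W.~Lawton, and A.~Schinzel,
\textit{On a problem of Lehmer},
Studies in Pure Mathematics, Birkh\"auser, Basel, 1983, 135--144.

\bibitem{JT}
P.~K. Jha and R.~Thangadurai,
\textit{On Lehmer's Problem}, arXiv:2610.33631 (2026).

\bibitem{Lehmer}
D.~H. Lehmer,
\textit{Factorization of certain cyclotomic functions},
Ann. of Math. (2) \textbf{34} (1933), 461--479.

\bibitem{Lind}
D.~Lind,
\textit{Lehmer's problem for compact abelian groups},
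Proc. Amer. Math. Soc. \textbf{133} (2005), 1411--1416.

\bibitem{Mahler}
K.~Mahler,
\textit{An inequality for the discriminant of a polynomial},
Michigan Math. J. \textbf{11} (1964), 257--262.

\bibitem{Rausch}
U.~Rausch,
\textit{On a theorem of Dobrowolski about the product of conjugate numbers},
Colloq. Math. \textbf{50} (1985), 137--142.

\bibitem{Samuels}
C.~L. Samuels,
\textit{The Weil height in terms of an auxiliary polynomial},
Acta Arith. \textbf{128} (2007), 209--221.

\bibitem{Silverman}
J.~H. Silverman,
\textit{Lehmer's conjecture for polynomials satisfying a congruence
divisibility condition and an analogue for elliptic curves},
J. Th\'eor. Nombres Bordeaux \textbf{24} (2012), 751--772.

\bibitem{Smyth}
C.~Smyth,
\textit{The Mahler measure of algebraic numbers: a survey},
Number Theory and Polynomials, London Math. Soc. Lecture Note Ser.
\textbf{352}, Cambridge Univ. Press, 2008, 322--349.

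\end{thebibliography}

\end{document}
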